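\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\D{{\cal D}}
\def\F{{\cal F}}
\def\QQ{{\cal Q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Rank}{Rank}
\title{Ranks for time-$t$ maps of flows and for powers of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the rank of the time-$t$ map of a flow can depend on $t$.
For every aperiodic flow there is a family of products of $\Q$-linear forms on $\R$ such that $\Rank(T_t)$ is the least degree of a member that does not vanish at $1/t$.
On any countable set of times, each function of this kind is realized by a weakly mixing rank-one flow.
In particular, $\Rank(T_{qt})=\Rank(T_t)$ for rational $q\ne0$.
For an automorphism, the sequence $\Rank(T^n)$ is a minimum of sums $\sum_i\gcd(n,q_i)$ up to a universal distortion, and a wide class of such minima is realized exactly.
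\end{abstract}

\section{Introduction}

An automorphism $S$ of a nonatomic Lebesgue probability space $(X,\mu)$ has rank at most $r$ if there is a sequence of systems of at most $r$ disjoint Rokhlin towers such that every measurable set is approximated by unions of their levels. The least such $r$, or $\infty$, is $\Rank(S)$. It bounds the maximal spectral multiplicity from above; see [F]. We assume that all actions are measurable and aperiodic: each $T_t$, $t\neq 0$, is aperiodic.

Several patterns for the ranks of powers are known:

(1) $\Rank(T^n)=n\Rank(T)$ for mixing $T$ (King [K2]);

(2) $\Rank(T^n)=1$ for all $n$, for a generic $T$; for rank-one powers in general see [FGK];

(3) $\Rank(T^n)$ is the product of the prime divisors of $n$ that lie in a given set, for the weakly mixing examples of Ryzhikov [R, Lemma 8].

Problems 5.1--5.4 of [R] ask for other behavior of multiplicity and rank, both for powers and for the elements of a flow. Our purpose is to find the general law for the rank.

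Let $\F$ be a family of formal products $\lambda_1\cdots\lambda_r$, $r\ge1$, of $\Q$-linear maps $\lambda_i:\R\to\Q$. With $\min\emptyset=\infty$, put
$$\rho_\F(s)=\min\{r:\ \lambda_1\cdots\lambda_r\in\F,\ \ \lambda_1(s)\cdots\lambda_r(s)\ne0\}.$$

{\bf THEOREM 1.} {\it {\rm(a)} For every flow there is a family $\F$ such that $\Rank(T_t)=\rho_\F(1/t)$ for all $t>0$.

{\rm(b)} For every family $\F$ and every countable set $E\subset(0,\infty)$ there is a weakly mixing rank-one flow with $\Rank(T_t)=\rho_\F(1/t)$ for all $t\in E$.}

This gives all the relations between the ranks of countably many elements of a flow. The rank never changes when $t$ is multiplied by a nonzero rational. If the numbers $1/t_i$ are rationally independent, the ranks of the $T_{t_i}$ are arbitrary. In a two-dimensional rational subspace of $\R$, the inequality $\Rank(T_{1/s})>r$ holds either on all lines or on at most $r$ of them.

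Next let $\QQ$ be a family of finite nonempty tuples of profinite integers $q_i\in\widehat\Z=\prod_p\Z_p$. Put
$$\rho_\QQ(n)=\min\{\gcd(n,q_1)+\dots+\gcd(n,q_k):\ (q_1,\dots,q_k)\in\QQ\}.$$

{\bf THEOREM 2.} {\it {\rm(a)} For every automorphism $T$ of finite rank there is a family $\QQ$ such that, for all $n\geq 1$,
$$r\le\rho_\QQ(n)\le 4r\,8^r,\qquad\hbox{where } r=\Rank(T^n).$$

{\rm(b)} Suppose that $\QQ$ contains exactly one tuple $(q_0)$ of length one, and that all entries of its tuples divide $q_0$ (for example, $q_0=0$). Then there is a weakly mixing rank-one automorphism with $\Rank(T^n)=\rho_\QQ(n)$ for all $n$.}

Pattern (3) corresponds to a single tuple of length one. Unlike Theorem 1, Theorem 2 is not an exact characterization. It does describe completely the possible collections of sets of exponents on which the rank is bounded; see the concluding remarks.

Both theorems come from one principle: {\it an orbit that is tiled by a few words in many different ways is made of a few words with short periods.} For rank one, such periods can be obtained from King's weak closure theorem [K1]. That theorem fails for higher ranks [KL], and we use a combinatorial argument instead. It is in the spirit of the bound on the number of disjoint factorizations of a word, a consequence of the critical factorization theorem [Lo, Ch.~8]. The examples combine periodic approximation [KS] with Ornstein's random spacers [O].

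\section{Words, tilings, short periods}

The acting group $\A$ is $\Z$ or $\R$. Intervals, lengths and integrals are taken in $\A$. We let $X=[0,1]$ with Lebesgue measure, and $e(v)=\exp(2\pi iv)$.

Rank is defined through sequences of towers, so our objects depend on an index $\nu$, which we suppress. Limits are taken along a fixed free ultrafilter, and assertions are meant for a set of indices in it. A {\it constant} does not depend on $\nu$. We write $a\ll b$ if $a/b\to0$, and $a\asymp b$ if both ratios are bounded. We often use the diagonal principle: an estimate valid for every constant $M$ remains valid when $M\to\infty$ slowly enough. An estimate valid for every sequence of choices is uniform over these choices.

A {\it word} is a measurable function $x$ from an interval to $[0,1]$, of length $|x|\to\infty$. Its {\it factors} are its restrictions to subintervals. We write $x\approx x'$ if, after aligning the initial points, the lengths and the functions (in $L_1$) differ by $o(|x|)$. The word $u^M$ is $u$ repeated $M$ times, and $u^\infty$ is the periodic extension of $u$.

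A {\it tiling} of $x$ by a finite list of words is a family of disjoint subintervals, the tiles, each marked with a word of the list of the same length. Its {\it error} is the uncovered length plus the sum of the $L_1$-distances between $x$ and the marks. The list {\it tiles} $x$ if the error can be made $o(|x|)$. By Markov's inequality we then may and do assume that $x$ is uniformly $\approx$ the mark on all tiles.

The list {\it tiles the action} if, for some $N\gg$ the lengths of its words, the orbit words $v\mapsto T_vy$, $0\le v<N$, have tilings with mean error $o(N)$. For a fixed positive $\tau\in\A$, a {\it $\theta$-tiling} is one whose tiles all start at points $\equiv\theta\pmod\tau$.

We call $d\in\A$ a {\it period} of $W$ if $\lim|d|/|W|<1$ and
$$\int|W(v+d)-W(v)|\,dv=o(|W|),$$
the integral being over the common domain. The period is {\it short} if $|d|\ll|W|$. Short periods form a group, and they pass to factors of length $\asymp|W|$.

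The next lemma is a form of the usual symbolic definition of rank [F].

{\bf LEMMA 3.} {\it $\Rank(T_\tau)\le r$ if and only if a list $\D$ of at most $r$ words tiles the action by $0$-tilings. The list can be chosen so that

{\rm(i)} the mean share of time covered by each word has a positive limit;

{\rm(ii)} every sequence $d\to0$ is a period of each word.}

{\it Proof.} The $L_1$-valued function $F(y)=(T_vy)_{0\le v<\tau}$ generates the $\sigma$-algebra. Hence towers approximate all sets if and only if they cover measure $1-o(1)$ and $F$ is $o(1)$-close in mean to a function constant on their levels.

Given such towers, discard those whose measure tends to $0$. The other heights tend to infinity, since $\mu$ has no atoms. Reading the means of $F$ over the levels of a tower gives a word, and the passages of an orbit through the towers give a $0$-tiling. Property (i) holds by construction. Property (ii) follows from (i) and $\int|T_dy-y|\,d\mu\to0$.

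Conversely, trim the words and $N$ to multiples of $\tau$. Take a finite partition on whose atoms the orbit word is nearly constant. Take a Rokhlin tower for $T_\tau$ of height $N/\tau$ and measure $1-o(1)$ whose base is independent of this partition. Use one tiling over each atom, and collect the tiles with the same mark into one tower. The lemma is proved.

Replacing $y$ by $T_\theta y$, we get $\theta$-tilings by the same list, with the same shares, for every $\theta$. Property (ii) passes to factors of comparable length and to their powers.

{\bf LEMMA 4.} {\it Let $V_1,\dots,V_k$ tile the action and satisfy {\rm(ii)}. Let $d_i$ be a short period of $V_i$, and let $t\in\A$ be positive.

If $\A=\Z$, then $\Rank(T^t)\le\sum_i\gcd(t,q_i)$, where $q_i=\lim d_i\in\widehat\Z$.

If $\A=\R$ and none of the numbers $\lim e(d_i/t)$ is a root of unity, then $\Rank(T_t)\le k$.}

{\it Proof.} The multiples $ld_i$, $0\le l\le M$, are uniformly short periods if $M\to\infty$ slowly. Consider a tile $V_i$ starting at $a$. For $\A=\Z$, some such multiple $d$ satisfies $a+d+c\in t\Z$ with $0\le c<\gcd(t,q_i)$. For $\A=\R$ the multiples are $o(1)$-dense modulo $t$, so by (ii) there is a short period $d$ with this property for $c=0$.

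Choose $b\in t\Z$ with $t+\sup|d|\ll b\ll|V_i|$. Replace the tile by the factor $V_i|_{[b+c,\,|V_i|-b)}$, placed at $a+d+b+c$. It lies within the old tile, starts in $t\Z$, and adds $o(|V_i|)$ to the error. Now apply Lemma 3. The lemma is proved.

\section{Many tilings of one word imply short periods}

Fix $\tau=n\omega$, where $n$ is a positive integer and $\omega\in\A$. Put $G=\omega\Z/\tau\Z$. Let $\Gamma(W)\subset G$ be the group of residues of the short periods of $W$ that lie in $\omega\Z$. Let $\Gamma^*(u)\subset G$ be the group of residues of those $d\in\omega\Z$, $d=O(|u|)$, for which $u^\infty(\cdot+d)\approx u^\infty$ on $[0,|u|)$. Clearly $\Gamma(u^M)\supset\Gamma^*(u)$ if $M\to\infty$.

For $\Theta\subset G$, say that $x$ is {\it $\Theta$-tiled} by a list if it has a $\theta$-tiling with error $o(|x|)$ for each $\theta\in\Theta$.

{\bf THEOREM 5.} {\it Let $\D$ be a list of $r$ words of maximal length $h$, and let $0<\varphi\le1$ be a constant. There are at most $4r$ words, called pieces and roots, each a factor of some $W\in\D$ of length $\asymp|W|$, with the following properties.

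{\rm(a)} The groups $\Gamma(V)$ of the pieces and $\Gamma^*(u)$ of the roots have index at most $8^r/\varphi$ in $G$.

{\rm(b)} Let $|x|\gg h$, and let $x$ be $\Theta$-tiled by $\D$ with $|\Theta|\ge\varphi n$. Then for each constant $M$ the pieces and the $M$-th powers of the roots tile $x$.}

{\it Proof.} We use induction on $r$. Call $W\in\D$ {\it large} if $|W|\asymp h$, and {\it small} otherwise. Let $r'$ be the number of large words, and put $B=8r'/\varphi$.

Apply the theorem to the small words, with $1/B$ in place of $\varphi$, and keep the resulting pieces and roots. Their indices are at most $8^{r-r'}B\le8^r/\varphi$. Call a word of length $\asymp h$ {\it plain} if it is tiled by these pieces and the $M$-th powers of these roots for every constant $M$. If there are no small words, no word is plain. In all decompositions below, parts of length $o(h)$ are ignored.

{\bf Step 1. The roots.} A large word $W$ is {\it heavy} if $\Gamma(W)$ has index at most $B$. The heavy words are declared pieces. Let $W_1,W_2,\dots$ be the other large words.

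For $W_k$, let $\alpha$ be the infimum of $\lim|W_k|/h$ and of all positive limits $\lim d/h$, where $d$ is a period. We choose a positive $d_k\asymp h$ that is either a period of $W_k$ or its length.

If $\alpha>0$, we require $\lim d_k/h<4\alpha/3$.

If $\alpha=0$, we call $W_k$ {\it stationary}. We then take $d_k<|W_k|/4$ so small that all periods in $\omega\Z$ of size at most $3d_k$ have residues in $\Gamma(W_k)$. This is possible because $G$ is finite, and a residue attained by periods of arbitrarily small relative size is attained by a short period.

The distance between the starts of two substantially overlapping occurrences of $W_k$ is a period. So in both cases:

$(*)$ the occurrences of $W_k$ that start at points of $\omega\Z$ in an interval of length $d_k$, respectively $3d_k$, start in at most $2$, respectively $4$, cosets of $\Gamma(W_k)$.

Let $u_k$ be the prefix of $W_k$ of length $d_k$. Then $W_k\approx$ a prefix of $u_k^\infty$. We declare $u_k$ a root if $\Gamma^*(u_k)$ has index at most $B$. Number the words so that $d_1\le d_2\le\dots$

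{\bf Step 2. A convenient occurrence of $u_k$.} Let $x$, $\Theta$ and the tilings be as in (b). A point $t$ is {\it regular} if, for each constant $C$, the interval $[t-Ch,t+Ch]$ lies in the domain of $x$ and each tiling leaves only $o(h)$ of it uncovered. By Markov's inequality, all points outside a set of measure $o(|x|)$ are regular.

A regular point $t$ is {\it good} unless there are $t'=t+O(h)$ and a root $u_l$ such that $x|_{[t',t'+Ch)}\approx$ a factor of $u_l^\infty$ for every constant $C$. Both properties are preserved by shifts of size $O(h)$. Call $W_k$ {\it active} if, for some $x$ and tilings as in (b), it marks a tile starting at a good point.

{\it Claim. If $W_k$ is active, then in such an $x$ there are an occurrence $J=[t,t+d_k)$ of $u_k$ at a good point and a set $\Theta'\subset\Theta$, $|\Theta'|\ge n/B$, such that no tile $W_l$, $l\ge k$, of the tilings $\theta\in\Theta'$ meets $J$.}

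Say that $t$ is {\it $l$-deep} if $x|_{[t,t+3d_l)}\approx$ a factor of $u_l^\infty$. Start at the beginning $t$ of the given tile. For the roots $u_l$, $l\ge k$, in increasing order of $l$, replace $t$ by $t+d_l$ for as long as $t$ is $l$-deep. Each of these processes stops after boundedly many moves, since $t$ is good. Each move preserves the occurrence of $u_k$ at $t$.

A move cannot restore deepness for an earlier index $l'$. Indeed, put $d=d_l$ and $d'=d_{l'}\le d$. Suppose that $t$ is $l$-deep and $t+d$ is $l'$-deep. On $[t,t+\min(d,2d'))$ we have, up to $o(h)$ in $L_1$,
$$x(v)=x(v+d)=x(v+d+d')=x(v+d').$$
On the rest of $[t,t+2d')$ the equality $x(v)=x(v+d')$ holds directly. Also, the factors of length $d'$ at $t$ and at $t+d$ agree. So $t$ was already $l'$-deep.

Thus the final point $t$ is not $l$-deep for any root $u_l$, $l\ge k$. A tile $W_l$, $l\ge k$, that meets $J$ either starts in $J$, or ends in $(t,t+3d_l]$, or contains $[t,t+3d_l)$. By $(*)$, the first two cases account for at most $6$ cosets of $\Gamma(W_l)$. The third case is impossible if $u_l$ is a root. If $u_l$ is not a root, two tiles of the third kind differ by a shift preserving $u_l^\infty$, so they account for one coset of $\Gamma^*(u_l)$.

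All these cosets have fewer than $n/B$ elements. We therefore exclude at most $7r'n/B$ residues, while $|\Theta|\ge8r'n/B$. This proves the claim.

{\bf Step 3. The remaining pieces.} Call a word {\it reduced} if it is $\approx$ a concatenation of boundedly many plain words and factors of heavy words.

$(**)$ Let $J$ be an interval of length $\asymp h$ at a regular point, and let $\Theta'\subset\Theta$, $|\Theta'|\ge n/B$. Suppose that all large tiles of the tilings $\theta\in\Theta'$ that meet $J$ are reduced. Then, for each $\theta\in\Theta'$, the stretches of $J$ outside its large tiles are plain.

To see this, cut such a stretch at the ends of the large tiles of all the tilings from $\Theta'$. A part that lies in no large tile is $\Theta'$-tiled by small words, so it is plain. Any other part consists of plain words and factors of heavy words. A factor of a heavy word $W$ that lies in the stretch is $\theta$-tiled by small words. Shifting this tiling by the short periods of $W$, we see that the factor is $(\theta+\Gamma(W))$-tiled by small words. Since $|\Gamma(W)|\ge n/B$, it is plain too. This proves $(**)$.

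We now arrange, by induction on $k$, that each active $W_k$ is $\approx$ a concatenation of boundedly many plain words and whole pieces, these pieces being factors of heavy words. Take $J$ and $\Theta'$ from the claim. The large tiles that meet $J$ are heavy or are active words $W_l$ with $l<k$, so they are already decomposed. By $(**)$, any one tiling from $\Theta'$ decomposes $u_k$, except that one piece may be cut at each end of $J$. The word $W_k$ consists of copies of $u_k$ and a prefix of $u_k$, which may cut one more piece. We add these at most three factors to the list of pieces.

The new pieces inherit the short periods of heavy words. Each large word has contributed at most four pieces and roots. So (a) and the bound $4r$ hold.

{\bf Step 4. Tiling $x$.} Fix positive integer constants $M$ and $C$. Let $Y$ be the set of $t$ for which $[t,t+Ch)$ lies in the domain of $x$ but has no tiling of error at most $(2M+1)h$ by the pieces and the $M$-th powers of the roots.

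A good point is not in $Y$: the large tiles near it are heavy or active, and $(**)$ applies with $\Theta'=\Theta$. Also $t\notin Y$ if $x|_{[t,t+Ch)}\approx$ a factor of $u_l^\infty$ for a root $u_l$.

Suppose that $|Y|\ge c|x|$ for a constant $c>0$. For $i\ge1$ put $i'=\lceil i2^{i+2}/c\rceil$, and let $Y_i$ consist of those $t\in Y$ for which $Y$ misses $[t+ih,t+(i+i')h]$. Each such $t$ lies within $ih$ of the left end of a gap of $Y$ of length at least $i'h$. Hence
$$|Y_i|\le2ih\Big(\frac{|x|}{i'h}+1\Big)\le c\,2^{-i-1}|x|+2ih.$$
Summing over $i$ up to a slowly growing bound, we find a regular $t\in Y$ that lies in no $Y_i$ with $i$ constant. This point is not good. So for some constant $i$ the word $x$ follows some $u_l^\infty$, with $u_l$ a root, on every interval $[t+ih,t+C'h)$. Then $t\in Y_i$, a contradiction.

Thus $|Y|=o(|x|)$. Some progression of step $Ch$ has only a proportion $o(1)$ of its points in $Y$. It gives a tiling of $x$ with relative error at most $(2M+1)/C+o(1)$. Since $C$ is arbitrary, the theorem is proved.

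\section{Ranks of powers and of time-$t$ maps. Necessary conditions}

Let $\Rank(T_\tau)=r<\infty$, and take $\D$ from Lemma 3. For all $y$ in a set of measure $1-o(1)$, the orbit words are $G$-tiled by $\D$. Apply Theorem 5 with $\varphi=1$, and let $M\to\infty$ slowly. We obtain a list $V_1,\dots,V_k$ of pieces and powers of roots that tiles the action and satisfies (ii).

{\bf The case $\A=\Z$.} Take $\omega=1$ and $\tau=n$. Then $k\le4r$. The group $\Gamma(V_i)$ is cyclic of index at most $8^r$, so $V_i$ has a short period $d_i$ whose limit $q_i\in\widehat\Z$ satisfies
$$\gcd(n,q_i)\le8^r.\eqno(1)$$
By Lemma 4, $\Rank(T^m)\le\sum_i\gcd(m,q_i)$ for all $m$. Let $\QQ$ consist of these tuples, one for each $n$. Theorem 2(a) is proved.

{\bf The case $\A=\R$.} Here we need the exact count $k\le r$. Let $\overline\Gamma(W)\subset\R/\tau\Z$ be the set of limits of residues of short periods of $W$. By the diagonal principle it is a closed subgroup, so it is finite or the whole circle. By (ii), $\Gamma(W)=\overline\Gamma(W)\cap G$.

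Choose for $n$ a prime greater than $8^r$ and than the orders of all finite groups $\overline\Gamma(W)$, $W\in\D$. Then, at each step of the induction in Theorem 5, a large word is heavy exactly when $\overline\Gamma(W)$ is the circle.

For $W\in\D$ and a constant $0<\lambda<1$, let $F$ be the set of limits of residues of periods of size at most $\lambda|W|$. {\it The set $F$ is infinite.} Indeed, for any constant $n'$ consider the $n'$ tilings of an orbit with $\theta\in(\tau/n')\Z/\tau\Z$. In an interval of length $\lambda|W|$, at most $|F|$ of them start a tile $W$. So the sum of the shares of $W$ in these tilings is at most $|F|/\lambda+o(1)$. For finite $F$ and large $n'$ this contradicts (i).

It follows that every word $W_l$ that is not heavy is stationary. Every period of $W_l$ of size at most $|W_l|/2$ preserves $u_l^\infty$, so $\overline\Gamma(u_l^M)$ is the circle.

Moreover, $W_l$ contains no factor of length $\asymp|W_l|$ of a heavy word of the same scale. Otherwise a sufficiently small period of $W_l$ would spread the short periods of that factor over all of $W_l$, and $W_l$ would be heavy. Hence Step 3 adds no pieces. We conclude that $k\le r$ and that every $\overline\Gamma(V_i)$ is the circle.

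Choose a short period $d_i$ of $V_i$ such that $\lim e(d_i/\tau)$ is not a root of unity. The map $\chi_i(s)=\lim e(sd_i)$ is a character of the discrete group $\R$. The numbers $s$ for which $\chi_i(s)$ is a root of unity form a rational subspace that does not contain $1/\tau$. Take a $\Q$-linear form $\lambda_i$ that vanishes on this subspace but not at $1/\tau$. By Lemma 4,
$$\lambda_1(1/t)\cdots\lambda_k(1/t)\ne0\quad\Longrightarrow\quad\Rank(T_t)\le k\le\Rank(T_\tau).$$
Let $\F$ consist of these products, one for each $\tau$ of finite rank. Theorem 1(a) is proved.

\section{A construction with prescribed periods}

We prove Theorems 1(b) and 2(b) together, writing $\rho$ for the prescribed rank. We may assume that $\F$ and $\QQ$ are countable.

A {\it type} is a tuple $(\chi_1,\dots,\chi_r)$ of characters of a countable group $\Sigma$. For flows, $\Sigma$ is the rational span of $\{1/t:t\in E\}$, and a product from $\F$ gives the type $\chi_i(s)=e(\sqrt2\,\lambda_i(s))$. We add the type consisting of one trivial character. For automorphisms, $\Sigma=\Q/\Z$, and a tuple from $\QQ$ gives the type $\chi_i(s)=e(sq_i)$.

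List the types as $(\chi_{j,1},\dots,\chi_{j,r_j})$, $j\ge1$, each one infinitely often. Let finite sets $\Sigma_j$ increase to $\Sigma$. Put $m_j=2^{j+6}$ and $\eps_j=1/m_j$.

The action is built by cutting and stacking. Stage $j$ has $r_j$ towers of equal width and of heights $p_{j,i}\in\A$, together with two positive integers $P_j$ and $D_j$. Put $L_j=(m_j+2)P_j$. A {\it block of class $i$} has height $L_j$. It consists of a spacer of height less than $P_j$, then $m_j$ consecutive copies of tower $i$, then a final spacer.

Each tower of stage $j+1$ consists of $Q_j$ blocks and a top spacer. Here $Q_j$ is a multiple of $r_j$, and the classes of the blocks run cyclically through $1,\dots,r_j$. We put
$$P_{j+1}=Q_jL_j,\qquad D_{j+1}=L_j,\qquad K_j=r_{j+1}Q_j.$$

Number all $K_j$ blocks consecutively, tower after tower, and let $\sigma_a$ be the height of the initial spacer of block $a$. Blocks $a,a'$ {\it match at offset $d$} if they have the same class $i$ and $d+\sigma_a-\sigma_{a'}$ is within $D_j$ of $p_{j,i}\Z$. A pair $(a,a')$, $a\ne a'$, is {\it $\ell$-bad} if, for some $|d|<L_j$, at least $\max(2,\eps_j\ell)$ of the pairs $(a+c,a'+c)$, $0\le c<\ell$, match at offset $d$.

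In Section 7 we obtain the following conditions.

(C1) $|e(sp_{j,i})-\chi_{j,i}(s)|\le\eps_j^2$ for $s\in\Sigma_j$. For $\A=\Z$ the difference is zero.

(C2) $4D_j<P_j\le p_{j,i}\le(1+\eps_j/4)P_j$, and $|p_{j,i}-p_{j,i'}|>2D_j$ for $i\ne i'$. Also $\eps_{j+1}Q_j/\log K_j\to\infty$.

(C3) For every $\ell\ge2$ there are at most $\eps_j2^{-\ell}K_j^2$ pairs that are $\ell$-bad.

(C4) Fix a tower of stage $j+1$ and a class $i$. Let $\beta$ run over the heights at which the first copies in its blocks of class $i$ begin. Then the mean of $e(s\beta)$ has modulus at most $1/j$ for $1/j\le|s|\le j$ if $\A=\R$, and for $1/j\le|s|\le1/2$ if $\A=\Z$.

Step $j$ adds a proportion at most $3\eps_j$ of spacers, so the total measure is finite, and we normalize it. The action is aperiodic. It has rank one, and so is ergodic, because $r_j=1$ infinitely often. If $g$ is a unimodular eigenfunction of nonzero frequency, then by (C4) its means over the levels of stage $j$ are at most $1/j$ in modulus for large $j$. These means converge to $g$, which is impossible. So the action is weakly mixing.

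Now fix a type and let $j$ run over the stages of this type. Let $w_i$ be the word of length $p_{j,i}$ formed by the means of the function $y\mapsto y$ over the levels of tower $i$. The words $w_i^{m_j}$ tile the action with equal shares, so they satisfy (ii). They have the short periods $p_{j,i}$. Lemma 4 and (C1) give the upper bound $\Rank\le\rho$.

\section{Conditions (C1)--(C4) imply the lower bound}

Fix $\tau=t\in E$, or $\tau=n$, and suppose that $\Rank(T_\tau)=k<\rho$. In particular, $\rho\ge2$. Put $s=1/t$ for flows, and $s=1/\gcd(n,q_0)$ for automorphisms. In both cases every type of length one has $\chi(s)=1$.

Fix $\delta>0$ and a large $j_0$ with $s\in\Sigma_{j_0}$. For $j\ge j_0$ put $\eta_j=\sum_{j_0\le l<j}\eps_l\le1/64$. Two points are {\it $j$-close} if they lie in the same tower of stage $j$ and the difference $d$ of their heights satisfies $|d|\le D_j$. They are {\it $j$-aligned} if also $|e(sd)-1|\le\delta+\eta_j$. They {\it agree} if they are $j_0$-aligned, or if both lie outside the towers of stage $j_0$.

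{\bf LEMMA 6.} {\it Let two points move for a time $\Lambda$, each within a single passage through a tower of stage $j\ge j_0$. Put $\kappa=0$ if they are not $j$-close, and $\kappa=1/2$ if they are $j$-close but not $j$-aligned. In these two cases they agree for a time at most $(\kappa+8\eta_j)\Lambda+\eps_jP_j$.}

{\it Proof.} For $j=j_0$ they never agree. We pass from $j$ to $j+1$, with absolute implied constants.

The time during which one of the points is in a spacer of step $j$ is at most
$$4\eps_j\Lambda+O(L_j)+\eps_{j+1}P_{j+1}/2.$$
The remaining time splits into at most $2\Lambda/P_j+4$ intervals, on each of which both points stay in fixed copies of towers of stage $j$. The additive terms of the inductive bound on these intervals sum to at most $2\eps_j\Lambda+O(L_j)$.

The pairs of blocks traversed simultaneously form at most two {\it families} $(a+c,a'+c)$, $c=0,1,\dots$. Each family has a constant offset and at most $\Lambda/L_j+2$ members. The points can be $j$-close only in matching blocks. By (C3) there are no $\ell$-bad pairs when $2^\ell\ge K_j^2$. So the points are $j$-close in distinct blocks for a time at most $2\eps_j\Lambda+O(L_j\log K_j)$.

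If the points are not $(j+1)$-close, they are always in distinct blocks. Suppose that they are $(j+1)$-close, with height difference $d$, but not $(j+1)$-aligned. In a common block of class $i$, their heights at stage $j$ differ by $d-lp_{j,i}$ for some $|l|<m_j$. There are two cases.

If $r_j=1$, then $|e(slp_{j,i})-1|\le\eps_j$ by (C1), so the points are not $j$-aligned there. The same conclusion holds if $|d|\le D_j$, since $j$-closeness then forces $l=0$. The inductive bound applies with $\kappa\le1/2$.

If $r_j\ge2$ and $|d|>D_j$, then $j$-closeness forces $l\ne0$. By (C2), $|lp_{j,i}-l'p_{j,i'}|>2D_j$ for $i\ne i'$ and $0<|l|,|l'|<m_j$. So the points can be $j$-close in common blocks of one class only. This takes time at most $\Lambda/2+O(L_j)$.

Altogether, the points agree for a time at most
$$(\kappa+8\eta_j+8\eps_j)\Lambda+O(L_j\log K_j)+\eps_{j+1}P_{j+1}/2.$$
By (C2) this is the required bound when $j_0$ is large. The lemma is proved.

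Define the {\it cells} of stage $j$ as follows. For flows they are the towers $i$ with $\chi_{j,i}(s)\ne1$. For automorphisms, tower $i$ is divided into $\gcd(n,p_{j,i})$ cells according to the height modulo $\gcd(n,p_{j,i})$.

Take approximating systems of $k$ towers for $T_\tau$, with the conventions of Section 2. Discard the towers whose measure tends to zero.

{\bf LEMMA 7.} {\it Each remaining tower $U$ lies, up to measure $o(1)$, in one cell of some stage $j=j(U)\to\infty$.}

{\it Proof.} Let $H$ be $\tau$ times the height of $U$. A {\it column} is the orbit segment of length $H$ from a point of the base. Let $j$ be the largest index with $\sqrt{\eps_j}P_j\le H$. Then $j\to\infty$ and
$$\eps_jP_j\ll H\ll P_{j+1}.$$

Choose two columns independently at random. The assertions about them below hold with probability tending to one. The position at stage $j_0$ is a fixed measurable function, so the columns agree except for a time $o(H)$. Since $\lim\mu(U)>0$, they spend a time $o(H)$ outside the towers of stage $j$. The rest of the time splits into at most $2H/P_j+4$ intervals as in Lemma 6. Since $\kappa+8\eta_j\le5/8$, that lemma shows that the columns are $j$-aligned except for a time $o(H)$.

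Because $H\ll P_{j+1}$, each column stays within one passage through the blocks of a tower of stage $j+1$. It meets at most $\ell=\lceil H/L_j\rceil+1$ blocks, and $\ell\ll K_j$. It starts in a given block with probability at most $\ell/(\mu(U)K_j)$, since each block has measure at most $1/K_j$.

Let $a,a'$ be the initial blocks of the two columns. Then $|a-a'|>1$. By (C3), the probability that one of the pairs $(a,a')$, $(a+1,a')$, $(a,a'+1)$ is $\ell$-bad is at most $3\eps_j2^{-\ell}\ell^2/\mu(U)^2\to0$. So each of the two families has fewer than $\max(2,\eps_j\ell)$ matching pairs. Matching pairs take up time $H-o(H)$. Hence $H=O(L_j)$, and each family has at most one matching pair.

The boundaries of blocks cut the time into intervals that belong alternately to the two families. Two consecutive inner intervals have total length $L_j$, which is not $o(H)$. So if there are two matching intervals, they are adjacent, and one of the columns stays in the same block during both. Thus at least one of the two columns spends all but $o(H)$ of its time in one block.

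By independence, a random column has this property. Since the columns are aligned, the class of this block takes one value $i$ with probability tending to one. Let $z(v)$ be the height at stage $j$ of the column at time $v$. Inside the block, $z(v)-v$ changes only by multiples $lp_{j,i}$ with $|l|<m_j$.

Let $\A=\Z$. By (C1) and the hypothesis on $\QQ$, the number $g=\gcd(n,p_{j,i})$ divides $\gcd(n,q_0)$. For small $\delta$ and large $j_0$, aligned heights are therefore congruent modulo $g$. So $z(v)-v$ modulo $g$ takes one value for almost all columns. The points of $U$ correspond to $v\in n\Z$, so $U$ lies almost entirely in one cell.

Let $\A=\R$, and suppose that $\chi_{j,i}(s)=1$. Then $e(s(z(v)-v))$ varies by at most $\eps_j$ inside the block. Compare a random column with one typical column, and take $v\in t\Z$. We see that on almost all of $U$ the value $e(sz)$ lies within $\delta+\eta_j+o(1)$ of a single number. Hence $\mu(U)\le\delta+\eta_j+o(1)$. This is impossible for small $\delta$ and large $j_0$. So tower $i$ is a cell. The lemma is proved.

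We can now finish the proof of the lower bound. For flows, set $n=1$ in the following estimates. For each stage $j$ among the $j(U)$, let $Y_j$ be the union of the towers of stage $j$ with the cells given by Lemma 7 at that stage removed.

If $r_j>k$, at least $r_j-k$ whole towers remain. If $r_j\le k$, we use $k<\rho$: for flows some tower is not a cell, and for automorphisms there are at least $\rho$ cells. In all cases
$$\mu(Y_j)\ge\frac1{(k+1)n}-o(1).$$

The sets $Y_j$ for distinct stages are asymptotically independent. Indeed, let $Y$ be any union of levels of stage $j$. It has the share $\mu(Y)+o(1)$ in every tower of stage $j+1$. For automorphisms, (C4) at the frequencies $c/n$ gives the same share in each residue class of heights modulo $n$. These statements pass to all later stages, since the total proportion of later spacers is $o(1)$. For $j'>j$, the set $Y_{j'}$ is a union of such towers or residue classes. So we may intersect the sets one at a time, in increasing order of stages.

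Hence $\bigcap Y_j$ has measure at least $((k+1)n)^{-k}-o(1)$. By Lemma 7 it meets the approximating towers in measure $o(1)$. This contradiction proves that $\Rank(T_\tau)\ge\rho$.

\section{How to choose the heights and the spacers}

Suppose that stage $j$ is built and that $\gamma=D_j/P_j$ is sufficiently small in terms of $j$. In particular, $P_j\ge j^2$. We start with $D_1=1$ and a large $P_1$. Choose the $\sigma_a$ independently and uniformly in $[0,P_j)$.

Fix $a\ne a'$, and put $b=\max(2,\lceil\eps_j\ell\rceil)$. If we double the tolerance $D_j$ in the definition of a match, it suffices to consider offsets that are multiples of $D_j$. There are at most $3(m_j+2)/\gamma$ of them. Each successive pair $(a+c,a'+c)$ involves a spacer that occurs in no earlier pair. So $b$ given pairs all match at a given offset with probability at most $(5\gamma)^b$. Since $b-1\ge\eps_j\ell/2$, the pair $(a,a')$ is $\ell$-bad with probability at most
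$$15(m_j+2)\,2^\ell(5\gamma)^{b-1}\le\eps_j4^{-\ell}$$
for all $\ell\ge2$, provided $\gamma$ is small. By Markov's inequality, (C3) fails with probability at most $\sum_{\ell\ge2}2^{-\ell}=1/2$, whatever $Q_j$ is.

For the frequencies in (C4), the expectation of $e(s\sigma_a)$ has modulus at most $1/(2|s|P_j)\le1/(2j)$. With stage $j$ fixed, the means in (C4) have derivative $O(Q_j)$ in $s$. Hoeffding's inequality on a grid of $O(Q_j)$ frequencies shows that (C4) holds with probability tending to one as $Q_j\to\infty$.

Finally, the heights that satisfy (C1) at a given stage form a set with bounded gaps. For $\A=\R$ this is Kronecker's theorem, and for $\A=\Z$ the set contains an arithmetic progression. So for large $Q_j$ the top spacers can be chosen to give (C1) and (C2) at stage $j+1$. The next ratio $D_{j+1}/P_{j+1}=1/Q_j$ is then as small as we need. Theorems 1(b) and 2(b) are proved.

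\vspace{3mm}
{\bf Concluding remarks. 1.} Take any nonempty family $\QQ$, repeat each entry of each tuple twice, and add the tuple $(0)$. Theorem 2(b) gives $\Rank(T^n)=\min(n,2\rho_\QQ(n))$, which is bounded on the same sets as $\rho_\QQ$. Together with Theorem 2(a), this describes the sets of exponents on which the ranks can be bounded.

{\bf 2.} Let $c_p\ge2$ be arbitrary integers indexed by the primes. For each $p$ take a tuple of $c_p$ entries, each equal to $1$ in $\Z_p$ and to $0$ at the other primes. Add $(0)$. We get a weakly mixing automorphism with $\Rank(T^{p^a})=\min(p^a,c_p)$ for all $p$ and $a$.

{\bf 3.} The sequence $\Rank(T^n)$ can be unbounded and grow as slowly as we wish. This is the rank version of Problem 5.2 of [R]. Let $N_k$ increase quickly. Take $(0)$ and, for each $k\ge2$, a tuple of $k$ entries equal to $1$ at the primes $p\le N_k$ and to $0$ at the others. Then $\Rank(T^n)\le k$ for $n\le N_k$, while $\Rank(T^p)>k$ for large primes $p$.

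Along a geometric progression, arbitrarily slow growth is impossible: {\it for every $T$ and $m\ge2$, the sequence $\Rank(T^{m^a})$ is either bounded or at least $a/3$ for all $a$.} Indeed, suppose that $\Rank(T^{m^a})<a/3$. Then (1) gives $\gcd(m^a,q_i)<2^a$, so the numbers $\gcd(m^b,q_i)$ are bounded in $b$.

{\bf 4.} Problem 5.3 of [R] asks for $\Rank(T^{p^n})=1$ and $\Rank(T^{p^{n+1}})=p$. This is already excluded by King's theorem [K1], which says that an automorphism commuting with a rank-one automorphism is a weak limit of its powers; compare [FGK]. It gives $T^d\to I$ along a sequence $d\equiv-1\pmod{p^n}$. These $d$ are short periods of the words of sufficiently high towers, and Lemma 4 gives $\Rank(T^{p^{n+1}})=1$.

The rank versions of Problem 5.4 of [R] ask for a flow whose rank takes one value for $0<t<1$ and another at $t=2$. By Theorem 1 there is no such flow, whatever the two values are.

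{\bf 5. Connected problems.} Can the bound $4r\,8^r$ in Theorem 2 be replaced by $Cr$? Which functions $\rho_\F(1/t)$ are realized at all real times simultaneously?

\begin{center}
{\bf References}
\end{center}

{\bf [F]} S. Ferenczi. Systems of finite rank. Colloq. Math. 73 (1997), 35--65.

{\bf [FGK]} N. Friedman, P. Gabriel, J. King. An invariant for rigid rank-1 transformations. Ergodic Theory Dynam. Systems 8 (1988), 53--72.

{\bf [KS]} A. B. Katok, A. M. Stepin. Approximations in ergodic theory. Russian Math. Surveys 22:5 (1967), 77--102.

{\bf [K1]} J. King. The commutant is the weak closure of the powers, for rank-1 transformations. Ergodic Theory Dynam. Systems 6 (1986), 363--384.

{\bf [K2]} J. King. For mixing transformations ${\rm rank}(T^k)=k\cdot{\rm rank}(T)$. Israel J. Math. 56 (1986), 102--122.

{\bf [KL]} J. Kwiatkowski, Y. Lacroix. Finite rank transformation and weak closure theorem. Ann. Inst. H. Poincar\'e Probab. Statist. 38 (2002), 155--192.

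{\bf [Lo]} M. Lothaire. Combinatorics on Words. Addison-Wesley, 1983.

{\bf [O]} D. S. Ornstein. On the root problem in ergodic theory. Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol. II (1972), 347--356.

{\bf [R]} V. V. Ryzhikov. Spectral multiplicity for powers of weakly mixing automorphisms. arXiv:1102.3068 (2011).

\end{document}
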